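\documentclass[10pt,amsmath,amssymb,aps,prl,onecolumn]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Integrate-and-Fire Networks with Gaussian Synapses:\\
Exact Boundary between Extinction and Runaway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The activity left by a transient stimulus is studied rigorously in a
noiseless network of $N$ integrate-and-fire neurons with Gaussian weights
of mean $\mu/N$ and variance $\sigma^2/N$. The runaway instability is shown
to set in on an explicit curve $\mu_c(\sigma)$, which decreases strictly
with $\sigma$ and depends on neither the synaptic time constant nor the
axonal delay. Above the curve a strong stimulus locks the network onto a
fixed firing pattern that grows at an explicit exponential rate. Below the
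curve the mean-field activity is bounded. If in addition the variance is
small, or the synapses are not faster than the membrane, the network stops
firing altogether. Runaway and extinction are proved for the finite network
on the whole time axis, with probability tending to one. Extinction is also
proved at the parameters proposed for the {\it Xenopus} tadpole.
\\ \\
\noindent PACS numbers: 87.19.La, 05.45.-a, 87.18.Sn
\end{abstract}

\maketitle

Whether a recurrent network can keep firing after its input is withdrawn is
a basic question of neuronal dynamics. A simple instance is found in the
{\it Xenopus} embryo, where one side of the spinal cord can produce a
rhythm on its own \cite{Soffe}. Fulvi Mari \cite{FM} modelled the
excitatory pool as a network of integrate-and-fire (IF) neurons with
Gaussian synapses, and reduced it by the replica method to one neuron in a
self-consistent colored noise. In his numerical solutions the activity
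either died out or grew without control, and a small synaptic variance
seemed to lower the critical mean weight. That weight was computed only for
zero variance and a single synchronous volley. Self-sustained firing of IF
populations had been studied before \cite{VA}, and it has since been
analysed in random networks by simulation and in the diffusion
approximation \cite{Kriener,Tonjes}. Lines of diverging activity have been
derived from the stationary mean-field equations of threshold-linear rate
models \cite{KS,MO,Takasu} and of Lotka-Volterra systems
\cite{Bunin,Baron}. In particular, the curve in Eq.~(\ref{curve}) below is
the divergence line of the latter for uncorrelated couplings, and its
formula is not new. These calculations do not cover the transients of
spiking neurons. Rigorous mean-field theorems for this scaling of the
weights mostly concern noisy units on bounded time intervals
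\cite{BAG,Touboul,AH}, which cannot decide the final state of a finite
network. The present letter proves that this curve is the instability
boundary of the spiking model, and follows the finite network for all times
on both sides of it. No rate, diffusion or stationarity approximation is
made.

The model is that of Ref.~\cite{FM}. The potentials start from $V_i(0)=0$
and obey
\be
\dot V_i=-V_i+h_i,\qquad h_i(t)=I(t)+\sum_{j\ne i}w_{ij}x_j(t),\qquad
x_j(t)=\sum_{n\ge1}J(t-T_j^n).
\label{model}
\ee
Here $T_j^n$ is the $n$-th time at which $V_j$ reaches $1$ and is reset to
$0$. There is no refractory period. The synaptic kernel is
$J(t)=\alpha^2(t-\tau_a)_+e^{-\alpha(t-\tau_a)}$, where $\alpha,\tau_a>0$
and $f_\pm=\max(\pm f,0)$. The weights are independent Gaussian variables
of mean $\mu/N$ and variance $\sigma^2/N$, with $\mu,\sigma>0$. A
{\it stimulus} is a bounded measurable function $I\ge0$, independent of
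$N$, that vanishes after a time $t_I$. All functions vanish for $t<0$,
$*$ is the convolution in time, and $\hat f(p)=\int e^{-pt}f(t)dt$. For
vectors, $(f,g)=N^{-1}\sum_if_ig_i$ and $\|f\|^2=(f,f)$, and $\one$ is the
vector of ones. ``With high probability'' (w.h.p.) means with probability
tending to one as $N\to\infty$. The letters $C,c$ denote positive
constants.

The order parameters are $\nu_N(t)=(\one,x(t))$ and
$q_N(t,t')=(x(t),x(t'))$. The equivalent neuron of Ref.~\cite{FM} is an IF
neuron with output $x(t)$ and Gaussian input $h(t)$ of mean $I+\mu\nu$ and
covariance $\sigma^2q$, where
\be
\nu(t)=\la x(t)\ra,\qquad q(t,t')=\la x(t)x(t')\ra .
\label{dmft}
\ee
These equations are solved uniquely in steps of length $\tau_a$. For random
variables $\|\cdot\|$ denotes the root mean square, and
$s(t)=\sqrt{q(t,t)}$.

Let $Z$ be a standard Gaussian variable, $M_0(z)=\mathrm{Prob}(Z>-z)$, and
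$M_k(z)=\la(z+Z)_+^k\ra$ for $k=1,2$. One has $M_1'=M_0$, $M_2'=2M_1$,
$M_2=M_0+zM_1$, $M_1>zM_0$ and $M_1^2<M_0M_2$. Hence $M_1/\sqrt{M_2}$ and
$z/M_1$ are strictly increasing, and there is a unique $z>0$ such that
\be
\frac{z\sqrt{M_2(z)}}{M_1(z)}=\frac{\mu}{\sigma}.\qquad\text{Set}\qquad
m=\frac{M_1}{\sqrt{M_2}},\qquad
\Lambda=\sigma\sqrt{M_2}=\frac{\mu M_1}{z}.
\label{Lambda}
\ee
Then $\pi^{-1/2}<m<1$ and $\mu m=\sigma z$. Also
$\mu<\Lambda=\|(\mu m+\sigma Z)_+\|\le\mu+\sigma$. The gain $\Lambda$
increases with $\mu$, and it equals $1$ on the curve
\be
\sigma=M_2(z)^{-1/2},\qquad \mu_c=z/M_1(z),\qquad 0<z<\infty .
\label{curve}
\ee
Thus $\mu_c(\sigma)$ decreases strictly from $1$ to $0$ as $\sigma$ goes
from $0$ to $\sqrt2$. For larger $\sigma$ set $\mu_c=0$. Finally, let
$B=J+\dot J$ and $\gamma=\int B_-$. One finds $\gamma=0$ for $\alpha\le1$,
and $\gamma=(\alpha-1)e^{-\alpha/(\alpha-1)}$ for $\alpha>1$. The results
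are the following.

(A) {\it If $\mu<\mu_c(\sigma)$, then
$\limsup_{t\to\infty}s(t)\le2\gamma/(1-\Lambda)$ for every stimulus.}

(B) {\it There is $\sigma_0=\sigma_0(\alpha,\tau_a)>0$ with the following
property. Let $\mu<\mu_c(\sigma)$, and assume one of these conditions:}

\quad(i) {\it $(1+\gamma)\Lambda<1$, which is automatic for $\alpha\le1$;}

\quad(ii) {\it $\sigma\le\sigma_0$;}

\quad(iii) {\it $\alpha\le4\sqrt2$ and $\la(\mu+\sigma Z)_+^2\ra<1$.}

\noindent{\it Then, for every stimulus, w.h.p.\ the network fires at most
$CN$ spikes in its entire history. Moreover $\nu_N\to\nu$ and $q_N\to q$ in
probability, uniformly over all times.}

(C) {\it Let $\mu>\mu_c(\sigma)$, with $\alpha$ and $\tau_a$ arbitrary.
Define $\lambda>0$ by
\be
(1+\lambda/\alpha)^2e^{\lambda\tau_a}=\Lambda,
\label{rate}
\ee
and let the stimulus satisfy $\hat I(\lambda)>1+1/\lambda$. For every
$\epsilon>0$ there is a time $t_0$, independent of $N$, such that w.h.p.
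\be
e^{(\lambda-\epsilon)t}\le\nu_N(t)\le e^{(\lambda+\epsilon)t},\qquad
\Big\|\frac{x(t)}{\|x(t)\|}-v\Big\|\le\epsilon
\qquad\text{for all }t\ge t_0 .
\label{runaway}
\ee
The vector $v$ does not depend on $t$, and the empirical law of its entries
is within $\epsilon$ of the law of $(z+Z)_+/\sqrt{M_2}$.}

Distances between laws are always quadratic Wasserstein distances. By (B)
and (C), $\mu_c$ is the exact boundary between extinction and runaway for
all $\sigma$ when $\alpha\le1$, and for all $\alpha$ when $\sigma$ is
small. The proof first shows that the network follows the equivalent neuron
for any fixed time. The equivalent neuron is then shown to come close to
silence, or to a growing pattern. Each of these states has a neighborhood,
of size independent of $N$, that traps the finite network forever.

Some facts about one neuron with an arbitrary input $h$ are needed first.
Let $S=\sum_n\delta(t-T^n)$ and $K(t)=e^{-t}$ for $t\ge0$, so that $B*K=J$
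and $\int B=1$. In the sense of measures,
\be
\dot V+V=h-S,\qquad \frac{d}{dt}V_++V_+\le h_+-S .
\label{balance}
\ee
Convolving the inequality with $K$ and with $J$ gives
\be
b:=K*(h_+-S)\ge V_+,\qquad
x=J*h_+-B*b\le J*h_++B_-*V_+\le J*h_++\gamma .
\label{upper}
\ee
Since $b=V+K*h_-$, the first relation also gives $V_-\le K*h_-$. From
$x=B*K*S$ and $x=J*h-B*V$ it follows that
\be
0\le x\le B_+*K*h_+,\qquad |x-J*h|\le1+2\gamma+|B|*K*h_- .
\label{twosided}
\ee
The spike times are monotone in the input. Indeed, let $h\ge\tilde h$. The
bound $\tilde V-V\le1$ is preserved by the flow and by both resets, so
$V\ge0=\tilde V$ just after each spike of the second neuron. If
$T^n\le\tilde T^n<T^{n+1}$, then $V\ge\tilde V$ from $\tilde T^n$ until
$T^{n+1}$. By induction, $T^n\le\tilde T^n$ for all $n$.

The disorder is handled by the Gaussian conditioning method of Bolthausen
\cite{Bolt,BM}. Write $W_0=\mu\one(\one,\cdot)+\sigma G$, where $G$ has
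independent centered Gaussian entries of variance $1/N$. The weight matrix
$W$ is $W_0$ without its diagonal. Hence $\|W-W_0\|\to0$ in probability,
and $\|G\|\le3$ w.h.p. Call {\it probe} an orthonormal sequence
$e_1,\dots,e_k$, with $k$ independent of $N$, in which $e_l$ is a function
of the previous {\it answers} $g_1=Ge_1,\dots,g_{l-1}=Ge_{l-1}$ and
possibly of randomness independent of $G$. By rotation invariance the
answers are independent standard Gaussian vectors. Given the answers, $G$
keeps its original law on the orthogonal complement of the probe. Any
function of the answers can be brought into the span by extending the
probe.

The empirical law of the rows $(g_{1,i},\dots,g_{k,i})$ tends to the
standard Gaussian law on $\mathbb R^k$. Let $f=\sum_le_lc_l$, with
coefficients $c_l$ in a Hilbert space, so that $Gf=\sum_lg_lc_l$. It
follows that, in probability and uniformly over all such $f$ with
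$\|f\|\le1$,
\be
\mathrm{dist}\Big(\frac1N\sum_i\delta_{(Gf)_i},\
\mathcal N\Big(0,\frac1N\sum_if_i\otimes f_i\Big)\Big)\to0 .
\label{gauss}
\ee

Probes also control small blocks of matrices. Let $[\Psi]_\rho$ be the
largest norm of a submatrix of $\Psi$ with at most $\rho N$ rows and
$\rho N$ columns. Suppose that, for every deterministic $f'$, the vector
$\Psi f'$ lies in the span of a probe whose length $k$ does not depend on
$f'$. Then, for fixed $0<\rho<1$, w.h.p.
\be
[W_0\Psi]_\rho\le6(\mu+\sigma)\,\omega\,\|\Psi\|,\qquad
\omega^2=\rho\ln(9e/\rho).
\label{sparse}
\ee
To see this, take deterministic unit vectors $f,f'$ with at most $\rho N$
nonzero entries. Then
$|(f,W_0\Psi f')|\le\|\Psi\|\{\mu\sqrt\rho+\sigma[\sum_l(f,g_l)^2]^{1/2}\}$.
The variable $N\sum_l(f,g_l)^2$ is chi-squared with $k$ degrees of freedom,
and exceeds $9N\omega^2$ with probability at most
$2^{k/2}e^{-9N\omega^2/4}$. By the usual net argument \cite{Vershynin},
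$[W_0\Psi]_\rho$ is at most twice the maximum of $|(f,W_0\Psi f')|$ over
$1/4$-nets on all the supports. These contain at most $e^{2N\omega^2}$
pairs, so a union bound gives Eq.~(\ref{sparse}).

The equivalent neuron can now be justified on bounded time intervals. If
the stimulus alone produces no spike there is nothing to prove. Otherwise
all neurons fire first at a common time $T^1$. With $t_1=T^1+\tau_a$, one
has $x_i=\nu$ up to time $t_1+\tau_a$, and $\nu>0$ after $t_1$. Put
$y_i=x_i/\nu$ and $u=Wy$, so that $h_i=I+\nu u_i$. Regard $y_i$ and $u_i$
as elements of the Sobolev space $\mathcal H_n=H^1[t_1,t_1+n\tau_a]$. The
neuron defines a map $F:\mathcal H_n\to\mathcal H_{n+1}$, $u_i\mapsto y_i$.
This map grows at most linearly, because the number of spikes is at most
$\int h_+$.

In spite of the threshold, $F$ is almost surely continuous at the input of
the equivalent neuron. For any $u$, each spike time (truncated at
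$t_1+n\tau_a$) is a monotone function of a constant $r$ added to $u$. All
of them are therefore continuous in $r$ outside a countable set. At such an
$r$, monotonicity makes them continuous under all uniformly small
perturbations of $u+r$, and so $F$ is continuous at $u+r$. For the
equivalent neuron $\la y\ra=1$, so $u$ has covariance
$\sigma^2[1+\mathrm{Cov}(y(t),y(t'))]$. It thus contains an independent
additive Gaussian constant, which avoids the countable set almost surely.

The following two claims are proved together by induction on $n$. The
empirical law of the $y_i\in\mathcal H_n$ converges in probability to the
law of $y$ in the equivalent neuron. For each $\epsilon>0$, the vector $y$
is w.h.p.\ within $\epsilon$ of a vector $\tilde y$ that lies in the span
of a probe and is a function of its answers. For $n=1$ one has $y=\one$.
Assume the claims for $n$. Then $\tilde u=W_0\tilde y$ is a function of the
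answers, and $\|u-\tilde u\|\le C\epsilon$. A coupling of two laws induces
a coupling, of equal quadratic cost, of the centered Gaussian laws with the
same second moments. Hence Eq.~(\ref{gauss}) shows that the empirical law
of $u$ converges to the Gaussian law required by Eq.~(\ref{dmft}). Almost
sure continuity and linear growth of $F$ give the convergence of the
empirical law of the pairs $(u_i,F(u_i))$. They also give
$\|F(u)-F(\tilde u)\|\to0$ when $N\to\infty$ and then $\epsilon\to0$, since
the empirical law of the pairs $(u_i,\tilde u_i)$ tends to the diagonal
coupling. Finally, $F(\tilde u)$ is projected, with small error, on a fixed
finite-dimensional subspace of $\mathcal H_{n+1}$, and its coordinate
vectors are adjoined to the probe. This completes the induction. In
particular $\nu_N\to\nu$ and $q_N\to q$, uniformly on bounded intervals.

The long-time behavior of the equivalent neuron is governed by
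\be
\Phi_1(\nu,s)=\la(\mu\nu+\sigma sZ)_+\ra,\qquad
\Phi_2(\nu,s)=\|(\mu\nu+\sigma sZ)_+\| .
\ee
Both functions are homogeneous of degree one, and strictly increasing in
each argument for $s>0$. Equation~(\ref{Lambda}) says that
$\Phi_1(m,1)=\Lambda m$ and $\Phi_2(m,1)=\Lambda$. With
$a=\max(\nu/m,s)$, it follows that $\la h_+\ra/m$ and $\|h_+\|$ are both at
most $\Lambda a+2I$. Equations~(\ref{upper}) and (\ref{twosided}) and
Minkowski's inequality then give
\be
a\le J*(\Lambda a+2I)+2\gamma,\qquad a\le B_+*K*(\Lambda a+2I).
\label{amp}
\ee
For $\Lambda<1$ the first inequality shows that $a$ is bounded and that
$\limsup a\le2\gamma/(1-\Lambda)$. This proves (A).

The proof of (B) starts from the trap around the silent state. Since
$\Lambda<1$ implies $\mu<1$ and $\sigma<\sqrt2$, the constants in this
paragraph depend only on $\alpha$ and $\tau_a$. Fix $t_2>t_I$ and let
$\delta=\|x(t_2+\tau_a+1)\|$ in the finite network. For $T\le t_2\le t$ one
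has
\[
|J(t-T)|+|\dot J(t-T)|\le
C(1+t-t_2)e^{-\alpha(t-t_2)}J(t_2+\tau_a+1-T).
\]
So the spikes fired up to $t_2$ contribute at most $C\delta$ to the norm of
$x$ in $H^1(t_2,\infty)$. Divide $(t_2,\infty)$ into windows of length
$\tau_a$, and let $n_{il}$ count the spikes of neuron $i$ in window $l$.
One has $n_{il}\le1+\int|h_i|$ over that window, and $h_i\ge1$ at every
spike. By Sobolev's inequality, $n_{il}$ is therefore at most $C$ times the
$H^1$ norm of $h_i$ on the window. Let
$\Gamma_k^2=N^{-1}\sum_i\sum_{l\le k}n_{il}^2$, with $\Gamma_0=0$. By
Young's inequality the spikes of the first $k$ windows contribute at most
$C\Gamma_k$ to the $H^1$ norm of $x$. Later spikes do not affect the input
in the first $k+1$ windows. At most $N\Gamma_{k+1}^2$ neurons fire in these
windows, and only their inputs need to be estimated. Hence
\be
\Gamma_{k+1}\le C_1(\delta+\Gamma_k),\qquad\text{and}\qquad
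\Gamma_{k+1}\le C_1(\delta+[W]_\rho\Gamma_k)
\quad\text{if }\Gamma_{k+1}^2\le\rho .
\ee
By Eq.~(\ref{sparse}), with $\Psi$ the identity, $\rho$ can be fixed so
that $C_1[W]_\rho\le1/2$ w.h.p. Let $\delta_0=\sqrt\rho/[C_1(1+2C_1)]$. If
$\delta\le\delta_0$, induction gives $\Gamma_k\le2C_1\delta$ for all $k$.
At most $4C_1^2\delta^2N$ spikes are then fired after $t_2$, and
\be
\sup_{t\ge t_2}\|x(t)\|^2+\int_{t_2}^\infty\|x(t)\|^2dt\le C\delta^2 .
\label{trap}
\ee

Consequently, (B) follows once it is shown that
\be
\liminf_{t\to\infty}s(t)<\delta_0 .
\label{goal}
\ee
Indeed, convergence on bounded intervals then puts the network in the trap
w.h.p., after $O(N)$ spikes. Letting $N\to\infty$ in Eq.~(\ref{trap}) gives
$\int s^2<\infty$. The trap can therefore be entered with $\delta$
arbitrarily small, which makes the convergence of $\nu_N$ and $q_N$ uniform
in time.

In case (i), the second inequality in Eq.~(\ref{amp}) gives
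$\limsup a\le(1+\gamma)\Lambda\limsup a$. Hence $a\to0$, and
Eq.~(\ref{goal}) holds.

In case (ii) the charge lost through the leak has to be used. One may
assume that (i) fails, so that $\mu\ge\Lambda-\sigma\ge1/(2+2\gamma)$ for
small $\sigma$. Let $\kappa=(ms-\nu)_+$. Then
\be
\Phi_1\le\Lambda\nu+\sigma\kappa,\qquad m\Phi_2-\Phi_1\le\sigma\kappa .
\label{kappa}
\ee
For $s>\nu/m$ both bounds follow by comparison with the point
$(\nu,\nu/m)$, where $\Phi_1=m\Phi_2=\Lambda\nu$, using $\la Z_+\ra<m$ and
$\|Z_+\|<1$. For $s\le\nu/m$ they follow from the monotonicity of $\Phi_1$
and of $M_1/\sqrt{M_2}$. Put $\beta(t)=\la b(t)\ra$, and note that
$\|V_+\|^2\le\la V_+\ra\le\beta$. Up to terms that vanish as $t\to\infty$,
Eq.~(\ref{upper}) gives
\[
\nu=J*\Phi_1-B*\beta,\qquad s\le J*\Phi_2+B_-*\sqrt\beta,
\]
and therefore $\kappa\le\sigma J*\kappa+B_-*\sqrt\beta+B_+*\beta$. All
these functions are bounded, by (A). Let a bar denote the time average,
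along a sequence of growing intervals $[0,t]$ on which the averages
converge. Then
\be
\bar\beta=\bar\Phi_1-\bar\nu\le\sigma\bar\kappa,\qquad
\bar\kappa\le\sigma\bar\kappa+\gamma\bar\beta^{1/2}+(1+\gamma)\bar\beta .
\ee
For $(2+\gamma)\sigma\le1/2$ this yields $\bar\kappa\le4\gamma^2\sigma$ and
$\bar\beta\le4\gamma^2\sigma^2$, however close $\mu$ is to $\mu_c$.

So small a loss cannot accompany sustained firing. Suppose that
Eq.~(\ref{goal}) fails, so that $\ln s$ is eventually bounded. Since
$e^{\alpha t}J(t)$ is nondecreasing, so is $e^{\alpha t}s(t)$. The function
$\alpha+\ln[s(t+1)/s(t)]$ is thus nonnegative with average $\alpha$, and it
is at most $2\alpha$ on a set of times of density at least $1/2$. For these
times $e^{-\alpha}s(t)\le s\le e^{2\alpha}s(t)$ on $[t,t+1]$. By Markov's
inequality there are arbitrarily large such times at which also
\[
\beta(t)+\beta(t+1)+\int_t^{t+1}(\kappa+\beta+\sqrt\beta)\le C\sigma,
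\]
where $C$ depends only on $\alpha$. Let $n$ be the number of spikes in
$(t,t+1]$. Integrating $d(V_+^2)/dt=2V_+(h-V)-S$ and $\dot b=-b+h_+-S$ over
this interval gives, respectively,
\begin{align*}
\la n\ra&\le\beta(t)+2\int_t^{t+1}\sqrt\beta\,\|h\|\le C\sigma[1+s(t)],\\
\la n\ra&\ge\int_t^{t+1}(\mu\nu-\beta)-\beta(t+1)
\ge\mu me^{-\alpha}s(t)-C\sigma .
\end{align*}
Since $s(t)\ge\delta_0/2$, these bounds are incompatible for $\sigma$ below
some $\sigma_0(\alpha,\tau_a)>0$. This proves Eq.~(\ref{goal}) in case
(ii).

In case (iii), let $\Delta_k=T^k-T^{k-1}$, with $T^0=0$. On the $k$-th
interval $\int e^{t-T^k}h\,dt=1$, and the Cauchy-Schwarz inequality gives
$\int h_+^2\ge1+\coth\Delta_k$ there. For $\alpha\le4\sqrt2$ one has
$|\hat J(i\xi)|^2\le(1+\xi^2/16)^{-1}$, and the right side is the Fourier
transform of $2e^{-4|t|}$. By convexity,
$e^{-4(T^{k+l}-T^k)}\le l^{-1}\sum_{i=1}^le^{-4l\Delta_{k+i}}$. Summing
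over the spikes fired before $t$,
\be
\int_0^tx^2\le2\sum_{k,k'}e^{-4|T^k-T^{k'}|}\le\sum_k2\coth2\Delta_k
=\sum_k(\coth\Delta_k+\tanh\Delta_k)\le\int_0^th_+^2 .
\ee
Averaging, and using $\nu\le s$, gives
$\int_0^ts^2\le C+\la(\mu+\sigma Z)_+^2\ra\int_0^ts^2$. Hence
$\int_0^\infty s^2<\infty$, and the proof of (B) is complete.

Consider now $\Lambda>1$. By Eq.~(\ref{rate}),
$j(t)=\Lambda e^{-\lambda t}J(t)$ is a probability density. Its renewal
density satisfies
\be
U(t):=\sum_{n\ge1}j^{*n}(t)=U_\infty+O(e^{-ct}).
\label{renewal}
\ee
This follows by shifting the inversion contour of $\hat j/(1-\hat j)$,
which is meromorphic, decays as $|p|^{-2}$ in vertical strips, and has only
the simple pole $p=0$ in $\mathrm{Re}\,p\ge0$. By Eq.~(\ref{amp}),
$\tilde a=e^{-\lambda t}a$ satisfies
$\tilde a\le j*\tilde a+Ce^{-\lambda t}$, so $\tilde a$ is bounded.

A matching lower bound comes from Laplace transforms, which converge in
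mean square for $p>\lambda$. Since $V\le1$, Eq.~(\ref{balance}) gives
$\hat S=\hat h-(1+p)\hat V\ge\hat h-1-1/p$. Also $\hat S\ge0$, and $\hat h$
is Gaussian. Hence
\be
\hat x\ge\hat J(p)\,\big(\iota+\mu\la\hat x\ra+\sigma\|\hat x\|Z\big)_+,
\qquad\iota=\hat I(p)-1-1/p .
\ee
By hypothesis $\iota\ge c>0$ for $p$ near $\lambda$. Let
$r=\min(\la\hat x\ra/m,\|\hat x\|)$. By monotonicity in the mean and in the
variance, the first two moments of $\hat x/\hat J$ are at least those of
$\sigma r(z+Z)_++\iota1_{Z>-z}$. The mean of this variable is at least
$\Lambda mr+\iota/2$. Its norm is at least $\Lambda r+\iota m$, as is seen
by pairing it with $(z+Z)_+/\sqrt{M_2}$. Thus
$r\ge\hat J(p)(\Lambda r+\iota/2)$. Since $\Lambda\hat J(\lambda)=1$, this
gives $\hat a(p)\ge r\ge c/(p-\lambda)$ as $p\downarrow\lambda$. Therefore
\be
0<A_0:=\limsup_{t\to\infty}\tilde a(t)<\infty .
\ee

The equivalent neuron must then freeze on long time windows. Put
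$X=e^{-\lambda t}x$ and $H=e^{-\lambda t}h$. Both are bounded and Lipschitz
in mean square after $t_I$, because $|\dot x(t)|\le Cx(t+1)$ and
\be
\|H(t)-H(t')\|\le(\mu+\sigma)\|X(t)-X(t')\| .
\label{lip}
\ee
Choose times $\vartheta_n\to\infty$ with $\tilde a(\vartheta_n)\to A_0$.
Along a subsequence, $\la X(\vartheta_n+t)\ra$ and $\|X(\vartheta_n+t)\|$
converge locally uniformly on the real line to functions
$\tilde\nu\le mA_0$ and $\tilde s\le A_0$. One of these two bounds is
attained at $t=0$. By Eq.~(\ref{upper}),
$\Lambda\tilde\nu\le j*\Phi_1(\tilde\nu,\tilde s)$ and
$\Lambda\tilde s\le j*\Phi_2(\tilde\nu,\tilde s)$. Since $j>0$ on
$(\tau_a,\infty)$, strict monotonicity forces
$(\tilde\nu,\tilde s)=(mA_0,A_0)$ for all $t\le-\tau_a$.

Fix such a $t$. At time $\vartheta_n+t$ one has
$0\le\Lambda X\le j*H_++\Lambda\gamma e^{-\lambda(\vartheta_n+t)}$. The
norm of $\Lambda X$ tends to $\Lambda A_0$, and so does the norm of each
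term $H_+$ in the convolution. Hence $\|j*H_+\|\to\Lambda A_0$ as well, and
\[
\|j*H_+-\Lambda X\|\to0,\qquad
\int j(t')\,\|H_+(\vartheta_n+t-t')-j*H_+\|^2dt'
=j*\|H_+\|^2-\|j*H_+\|^2\to0 .
\]
The first limit uses $\|f-g\|^2\le\|f\|^2-\|g\|^2$ for $0\le g\le f$. By
the Lipschitz bound, $H_+(\vartheta_n+t'')-\Lambda X(\vartheta_n+t)\to0$
for all $t''\le t-\tau_a$. So $X(\vartheta_n+t)$ becomes independent of
$t\le-\tau_a$, locally uniformly. By Eq.~(\ref{lip}) the same is true of
$H$, and $H_+-\Lambda X\to0$ also at equal times.

This information is now transferred to the finite network, to which
$X=e^{-\lambda t}x$ refers from here on. Let $Q=W_0/\Lambda$. For each
$\epsilon>0$ take $t_0=\vartheta_n-\tau_a\ge2/\epsilon$ with $n$ large. The
two claims proved by induction above provide a probe, and a unit vector $v$
in its span which is a function of its answers, such that w.h.p.\
$\|X(t)\|\le C$ for $t\le t_0$ and
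\be
X(t)=A_0v+o(1)\ \text{ on }[t_0-1/\epsilon,t_0],\qquad
(\one,v)=m+o(1),\qquad (Qv)_+=v+o(1).
\label{entry}
\ee
Here and below, $o(1)$ is a quantity whose norm is w.h.p.\ bounded by a
deterministic number that tends to zero with $\epsilon$. Constants do not
depend on $\epsilon$, $N$ or $t$. By Eq.~(\ref{gauss}), the empirical law
of $Qv$ is within $o(1)$ of the law of $(z+Z)/\sqrt{M_2}$. This gives the
law of $v$ stated in (C). Let $D$ be the diagonal projector on the neurons
with $(Qv)_i>0$, and define
\[
L=DQ,\qquad \Pi=1-v(v,\cdot),\qquad R=\Pi L\Pi .
\]
Then $Lv=v+o(1)$, and $R$ propagates the perturbations transverse to $v$.

The powers of $R$ decay exponentially, although its norm may exceed one.
First let $f\perp v$ be a unit vector in the span of any extension of the
probe. By Eq.~(\ref{gauss}), the entries of $Gv$ and $Gf$ are empirically
independent standard Gaussians, and $D$ is determined by $Gv$. Up to errors
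$o(1)$,
\[
(\one,Lf)=\frac{\mu M_0}{\Lambda}(\one,f),\qquad
(v,Lf)=\frac{\mu m}{\Lambda}(\one,f),\qquad
\|Lf\|^2=\frac{M_0}{\Lambda^2}\big[\mu^2(\one,f)^2+\sigma^2\big].
\]
It follows that $|(\one,Rf)|\le\theta|(\one,f)|+o(1)$ and
$\|Rf\|\le\theta+|(\one,f)|+o(1)$, where
\be
\theta=\max\Big\{\frac{\mu(M_0-m^2)}{\Lambda},\
\sqrt{\frac{M_0}{M_2}}\Big\}<1 .
\ee
The inequality holds because $\mu<\Lambda$ and $M_2=M_0+zM_1$ with $z>0$.
Adjoining the successive images of a basis to the probe, one obtains
$\|R^nf\|\le[\theta^n+n\theta^{n-1}+o(1)]\|f\|$ for each fixed $n$ and all
$f$ in the span of a given extension.

To reach arbitrary vectors, let $P$ project on the original probe and let
$G'$ be an independent copy of $G$. Given the answers,
$\tilde G=G(1-P)+G'P$ has the original law of $G$, so it is independent of
$D$. A theorem of Bai and Yin \cite{BY} states that, for a square matrix of
order $N'$ with independent centered Gaussian entries of variance $1/N'$,
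the norm of the $n$-th power has upper limit at most $n+1$ as
$N'\to\infty$, almost surely. Apply it to the block $D\tilde GD$, of order
$[M_0+o(1)]N$. For $\tilde R=(\sigma/\Lambda)D\tilde G$ this gives
$\|\tilde R^n\|\le C(n+1)\theta^n+o(1)$. The difference $R-\tilde R$ has
bounded norm. Its range lies in the span of $v$, $D\one$, $Dg_l$ and
$DG'e_l$, all of which can be adjoined to the probe. The identity
\[
R^n=\tilde R^n+\sum_{l<n}R^l(R-\tilde R)\tilde R^{n-1-l}
\]
therefore gives $\|R^n\|\le C(n+1)^3\theta^n+o(1)$ for each fixed $n$. For
one large $n$ and all small $\epsilon$ this is below $1/2$. By
submultiplicativity there is $\theta_0<1$ such that, w.h.p.,
\be
\|R^n\|\le C\theta_0^n\qquad\text{for all }n\ge0 .
\label{powers}
\ee

Three constants are now fixed, independently of $\epsilon$. Let
$\ell(t)=\Lambda e^{-\lambda t}(|B|*K)(t)$, so that $\ell\ge j$. First
choose $0<\eta<\lambda$, below the decay rate in Eq.~(\ref{renewal}), such
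that $\theta_0\hat j(-\eta)<1$. Next choose $\rho$ such that w.h.p.
\be
\hat\ell(-\eta)\sum_{n\ge0}\hat j(-\eta)^n\,[QR^n\Pi]_\rho\le\frac12 .
\label{smallgain}
\ee
This is possible because Eq.~(\ref{powers}) controls the tail of the
series, while Eq.~(\ref{sparse}), with $\Psi=R^n\Pi$, controls each of the
remaining terms. Finally, note that if $\|f\|\le\delta$, the fraction of
indices with $|(Qf)_i|\ge|(Qv)_i|$ is at most $C\sqrt\delta+o(1)$. Indeed,
such an index has $|(Qv)_i|\le\sqrt\delta$ or $|(Qf)_i|>\sqrt\delta$.
Choose $\delta<1$ so that this fraction is below $\rho$. The rest of the
argument is deterministic, and its error terms are uniform in time.

Let $d_i$ be the part of the input that has the wrong sign. That is,
$d_i=[(QX)_i]_-$ if $D_{ii}=1$, and $d_i=[(QX)_i]_+$ otherwise. Use the
second bound of Eq.~(\ref{twosided}) for the former neurons and the first
bound for the latter. The spiking dynamics then takes the form
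\be
X=j*LX+E+E',\qquad |E_i|\le\ell*d_i,\qquad
\|E'\|\le Ce^{-\lambda t}+o(1)\,\ell*\|X\| .
\label{linear}
\ee
The term $E'$ collects the stimulus, the constant $1+2\gamma$ and the
diagonal of $W_0$. Write $X=Av+Y$ with $A=(v,X)$ and $Y=\Pi X$. For any
scalar or vector function set
$f^\sharp(t)=\sup_{t'\le t}e^{-\eta(t-t')}\|f(t')\|$. It will be shown that
\be
\|Y(t)\|\le\delta A(t),\qquad A^\sharp(t)\le2A(t)
\label{boot}
\ee
for all $t\ge t_0$. By Eq.~(\ref{entry}), both inequalities are strict at
$t_0$, the first holds on $[t_0-1/\epsilon,t_0]$, and
$A^\sharp(t_0)=A_0+o(1)$.

Suppose that Eq.~(\ref{boot}) holds on an interval starting at $t_0$, and
let $t$ belong to it. Since $A^\sharp(t)\ge ce^{-\eta(t-t_0)}$, a bounded
function supported before $t_0-1/\epsilon$ has $f^\sharp=o(1)A^\sharp$. The
same holds for $f=e^{-\lambda t}$. Hence $X^\sharp\le CA^\sharp$ and
$(E')^\sharp=o(1)A^\sharp$. Projecting Eq.~(\ref{linear}) and iterating,
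\be
Y=\sum_{n\ge0}j^{*n}*R^n(\Pi E+E''),\qquad E''=\Pi E'+(j*A)\,\Pi Lv,
\label{Y}
\ee
with $(E'')^\sharp=o(1)A^\sharp$. At times between $t_0-1/\epsilon$ and $t$
one has $QX=AQv+QY$ with $A>0$. So $d_i\le|(QY)_i|$, and $d_i=0$ unless
$|(QY)_i|\ge A|(Qv)_i|$. By the choice of $\delta$, the vector $d$ has at
most $\rho N$ nonzero entries at each of these times.

Now $E(t)=\int\ell(t-t')\Theta(t)d(t')dt'$ for a diagonal matrix
$\Theta(t)$ with entries in $[-1,1]$. Apart from the remote past, $E$ is
thus a superposition of vectors with at most $\rho N$ nonzero entries. To
estimate $d$, only $\rho N$ entries of $QY$ are needed. Hence
Eqs.~(\ref{powers}), (\ref{smallgain}) and (\ref{Y}) give
\be
d^\sharp\le\tfrac12d^\sharp+o(1)A^\sharp .
\ee
It follows that $d^\sharp$, $E^\sharp$ and $Y^\sharp$ are all
$o(1)A^\sharp$. For small $\epsilon$ this makes the first inequality in
Eq.~(\ref{boot}) strict.

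The component of Eq.~(\ref{linear}) along $v$ now reads $A=j*A+\zeta$, with
$\zeta^\sharp=o(1)A^\sharp$. Its solution is $A=\zeta+U*\zeta$. Let
$A_1(t)=U_\infty\int_0^t\zeta$. By Eqs.~(\ref{renewal}) and (\ref{boot}),
$A_1=[1+o(1)]A$ and $\dot A_1=o(1)A_1$. Therefore
\be
\Big|\ln\frac{A(t)}{A(t')}\Big|\le o(1)\,(1+t-t'),\qquad t_0\le t'\le t .
\label{slow}
\ee
For small $\epsilon$ this implies $A^\sharp\le[1+o(1)]A$, so the second
inequality in Eq.~(\ref{boot}) is strict as well. By continuity neither can
ever fail. Thus $x(t)=e^{\lambda t}A(t)[v+o(1)]$ for all $t\ge t_0$. With
Eqs.~(\ref{entry}) and (\ref{slow}), this gives Eq.~(\ref{runaway}) after
renaming $\epsilon$, and (C) is proved.

The pool of the {\it Xenopus} tadpole was modelled in Ref.~\cite{FM} with
$\alpha=5$, $\sigma^2=0.001$ and $\mu=0.9$. For these values of $\alpha$
and $\sigma$, condition (iii) holds for all $\mu\le0.9994$, because
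$\la(\mu+\sigma Z)_+^2\ra\le\mu^2+\sigma^2$. Result (C) applies for all
$\mu\ge1$. The dropout found there numerically for one pulse therefore
follows every stimulus in the large network, and it ends in complete
silence. The critical weight plotted in Ref.~\cite{FM} refers to a single
volley and depends on $\alpha$. In contrast, $\mu_c$ is the infimum of the
mean weights at which some stimulus makes the order parameters diverge. Any
variance lowers this bound, in the direction suggested by the numerical
work, but for small variance the shift is invisible to every order in
$\sigma$. Indeed, $M_1-z\sim e^{-z^2/2}/(\sqrt{2\pi}z^2)$ and
$M_2-z^2\to1$ as $z\to\infty$, so Eq.~(\ref{curve}) gives
\be
1-\mu_c(\sigma)\sim\sqrt{\frac{e}{2\pi}}\;\sigma^3e^{-1/(2\sigma^2)},
\qquad\sigma\to0 .
\ee

One region is not fully settled. For $\alpha>1$ and $\sigma>\sigma_0$, part
of the domain $\mu<\mu_c$ is covered by neither (i) nor (iii). There,
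result (A) excludes runaway of the equivalent neuron, but not a bounded
self-sustained state, and nothing is claimed about the finite network at
infinite time. The critical curve itself, weak stimuli above it, and
networks with $\mu\le0$ are also left open.

\end{document}
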